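\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\s{\subseteq}
\def\bks{\setminus}
\def\rest{\mathbin{\upharpoonright}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\up}[1]{\overline{\{#1\}}}
\newcommand{\dn}[1]{\underline{\{#1\}}}
\newcommand{\D}{\mathrm D}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{sp}

\begin{document}
\title[Large antichains and singular cofinality]{Large antichains in posets of singular cofinality}
\author{Claude}
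\date{Autonomous unpublished manuscript}

\begin{abstract}
The Milner--Sauer conjecture says that a poset of singular cofinality $\lambda$ has an antichain of size $\kappa=\cf(\lambda)$.

We prove in ZFC that this is true whenever $\kappa$ is strongly inaccessible, and that for every $\lambda>2^{<\kappa}$ such a poset has antichains of all sizes below $\kappa$.
For $\lambda>2^{<\kappa}$, we also obtain $\lambda^\kappa$ antichains of size $\kappa$ from a hypothesis on pcf which is implied by Rinot's covering hypothesis and, separately, by Shelah's pcf conjecture.
When $\kappa=\aleph_1$, the axiom $\MA$ can replace this hypothesis.

The conjecture in full remains open.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $\langle P,\le\rangle$ be a poset and let $A\s P$.
We write $\underline A$ for the set of points that are $\le$ some member of $A$, and $\overline A$ for the set of points that are $\ge$ some member of $A$.
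The \emph{external cofinality} $\cf_P(A)$ is the least size of a set $B\s P$ with $A\s\underline B$, and $\cf(P):=\cf_P(P)$.
By an \emph{antichain} we mean a set of pairwise incomparable points.

Pouzet showed that a directed poset without infinite antichains is cofinally a finite product of regular cardinals. A consequence is:

\begin{thm}[Pouzet \cite{pouzet}]\label{pou}
Every poset of singular cofinality has an infinite antichain.
\end{thm}

Milner and Sauer asked for the best possible size.

\begin{conj}[Milner--Sauer \cite{MiSa}]
Every poset of singular cofinality $\lambda$ has an antichain of size $\cf(\lambda)$.
\end{conj}

Put $\kappa:=\cf(\lambda)$. The conjecture has been confirmed under a series of assumptions on cardinal arithmetic.
Milner and Prikry \cite{MiPr} and Milner and Pouzet \cite{MiPo} treated the case $\lambda^{<\kappa}=\lambda$.
Hajnal and Sauer \cite{HaSa} found $\lambda^\kappa$ antichains of size $\kappa$ for strong limit $\lambda$, and Gorelic \cite{gorelic} did so for $\lambda^{<\kappa}=\lambda$.
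Rinot \cite{rinot1} weakened the assumption to $\cf([\lambda]^{<\kappa},\s)=\lambda$; see also \cite{rinot3}.

The strongest earlier result that we know of involves the covering number $\cov(\lambda,\nu,\kappa,2)$, where $\kappa\le\nu<\lambda$. This is the least size of a family $\mathcal D\s[\lambda]^{<\nu}$ such that each member of $[\lambda]^{<\kappa}$ is contained in a member of $\mathcal D$.

\begin{thm}[Rinot \cite{rinot2}]\label{rin}
Let $\lambda>\cf(\lambda)=\kappa$, and suppose that $\cov(\lambda,\nu,\kappa,2)=\lambda$ for some $\nu<\lambda$.

Then every poset of cofinality $\lambda$ has $\lambda^\kappa$ antichains of size $\kappa$.
\end{thm}

Gitik \cite{gitik1} has since forced strong failures of Shelah's Weak Hypothesis, so it is natural to look for arguments that do not depend on covering numbers.
Our first theorem is of this kind.

\begin{thm}\label{A}
Let $P$ be a poset of cofinality $\lambda>\cf(\lambda)=\kappa$.
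\begin{itemize}
\item[(a)] If $\kappa$ is strongly inaccessible, then $P$ has $\lambda^\kappa$ antichains of size $\kappa$.
\item[(b)] If $\aleph_0\le\tau<\kappa$ and $2^\tau<\lambda$, then $P$ has an antichain of size $\tau$. For regular $\tau$, it is enough that $2^{<\tau}<\lambda$.
\end{itemize}
\end{thm}

To our knowledge, (a) gives the first uncountable $\kappa$ for which ZFC proves the conjecture at every $\lambda$ of cofinality $\kappa$.
By (b), once $\lambda>2^{<\kappa}$, the only size left in question is $\kappa$ itself.

To reach $\kappa$ in general, we use a hypothesis on pcf.
Call an increasing sequence $\langle\theta_\alpha\mid\alpha<\kappa\rangle$ of regular cardinals above $\kappa$ \emph{discrete} iff $\theta_\alpha\notin\pcf\{\theta_\beta\mid\beta<\alpha\}$ for all $\alpha<\kappa$. Consider the statement:
\begin{itemize}
\item[$\D(\lambda)$:] Every set of regular cardinals above $\kappa$ which is cofinal in $\lambda$ and has order type $\kappa$ contains a discrete sequence of length $\kappa$.
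\end{itemize}

\begin{thm}\label{B}
Let $\lambda>\cf(\lambda)=\kappa$ with $\lambda>2^{<\kappa}$.
Suppose that $\D(\lambda)$ holds, or that $\kappa=\aleph_1$ and $\MA$ holds.

Then every poset of cofinality $\lambda$ has $\lambda^\kappa$ antichains of size $\kappa$.
\end{thm}

The hypothesis of Theorem \ref{rin} implies $\D(\lambda)$, and so does Shelah's pcf conjecture (Observation \ref{sources}).
The covering hypothesis forbids the pcf of fewer than $\kappa$ large cardinals below $\lambda$ to contain anything above $\lambda$. In contrast, $\D(\lambda)$ concerns only the part of pcf that lies below $\lambda$.
Theorem \ref{B} also shows that $\MA+2^{\aleph_0}=\aleph_2$ implies the conjecture for all $\lambda$ of cofinality $\aleph_1$. This was known to follow from PFA \cite{rinot3}, but $\MA$ can be obtained by a small ccc forcing, whatever the arithmetic of large singular cardinals may be.

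We do not settle the conjecture, and two cases remain.
For $\lambda\le2^{<\kappa}$, we add nothing to Theorem \ref{rin} concerning antichains of size $\kappa$.
For $\lambda>2^{<\kappa}$, a counterexample would have to produce the pcf configuration of Theorem \ref{config}. We do not know whether that configuration is consistent.\footnote{It would refute the pcf conjecture in a strong way. A model in which a countable set has uncountable pcf is the subject of Gitik's preprint \cite{gitik2}. Nothing from \cite{gitik1,gitik2} is used below.}

\subsection{Notation}
Subsets of a poset are regarded as posets, so $\cf_P(Q)\le\cf(Q)\le|Q|$ for $Q\s P$.
We freely use that $\cf_P(\underline A)=\cf_P(A)$ and that $\cf_P(\bigcup_iA_i)\le\sum_i\cf_P(A_i)$.
A poset is \emph{$\mu^+$-directed} iff each of its subsets of size $\le\mu$ has an upper bound in it.
The letters $\fa,\fb,\fc,\fs$ denote sets of regular cardinals, and $\prod\fa$ is ordered pointwise.

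We need three classical combinatorial theorems, all found in \cite{EHMR}. For an infinite cardinal $\tau$:
\begin{itemize}
\item (Erd\H os--Dushnik--Miller) $\tau\to(\tau,\omega)^2$.
\item (Erd\H os--Rado) $(2^\tau)^+\to(\omega)^2_\tau$.
\item (Free set theorem) If $|S|=\tau^+$ and $F:S\to[S]^{<\tau}$, then there is $S'\in[S]^{\tau^+}$ with $x\notin F(y)$ for all distinct $x,y\in S'$.
\end{itemize}
From pcf theory \cite{shelah,AM} we need only the following. If $0<|\fa|<\min\fa$, then $\pcf(\fa)$ is a set of regular cardinals, and
\begin{equation}\label{pcf}
\pcf(\fa)=\{\cf(\textstyle\prod\fb)\mid\emptyset\ne\fb\s\fa\}.
\end{equation}
In particular, $\max\pcf(\fa)=\cf(\prod\fa)$. We put $\pcf(\emptyset):=\emptyset$.

\subsection{Organization of this paper}
Section 2 introduces \emph{narrow} posets and proves for them a weak analogue of Pouzet's structure theorem.
Section 3 uses it to show that a narrow poset of singular cofinality $\lambda$ carries \emph{divergent sequences} whose lengths are cofinal in $\lambda$.
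Section 4 turns divergent sequences into antichains and proves Theorem \ref{A}(b).
Section 5 counts the antichains, which completes the proofs of Theorems \ref{B} and \ref{A}(a).

\section{Narrow posets}

\begin{lemma}\label{wf}
A poset $P$ of infinite cofinality $\lambda$ has a well-founded cofinal subset $Q$ with $|Q|=\cf(Q)=\lambda$.
\end{lemma}
\begin{proof}
Let $\langle p_i\mid i<\lambda\rangle$ be a one-to-one enumeration of a cofinal set, and let $Q$ consist of those $p_i$ that lie below no earlier $p_j$.
For each $i$, the least $j$ with $p_i\le p_j$ satisfies $p_j\in Q$. So $Q$ is cofinal, and hence $|Q|=\cf(Q)=\lambda$.
If $p_i<p_j$ are in $Q$, then $i<j$, so $Q$ is well-founded.
\end{proof}

The next notion is a one-sided relative of the antichain sequences of \cite{HaSa}.

\begin{defn}
Let $\mu$ be an infinite cardinal. A sequence $\langle A_\alpha\mid\alpha<\gamma\rangle$ of subsets of a poset is \emph{$\mu$-bad} iff $|A_\alpha|>\mu$ for all $\alpha<\gamma$, and $\overline{A_\alpha}\cap A_\beta=\emptyset$ for all $\alpha<\beta<\gamma$.
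\end{defn}

\begin{lemma}\label{count}
Let $P$ be well-founded, and let $\aleph_0\le\tau\le\mu$.

If $P$ has a $\mu$-bad sequence of length $\tau$, then $P$ has at least $(\mu^+)^\tau$ antichains of size $\tau$.
\end{lemma}
\begin{proof}
Fix an injection $r$ from $P$ into the ordinals such that $x<y$ implies $r(x)<r(y)$.
Let $\langle A_\alpha\mid\alpha<\tau\rangle$ be $\mu$-bad. Shrink each $A_\alpha$ so that $r[A_\alpha]$ has order type $\mu^+$, and put $r_\alpha:=\sup r[A_\alpha]$.
By $\tau\to(\tau,\omega)^2$, we may pass to a subsequence of length $\tau$ along which $r_\alpha$ is non-decreasing.

Now choose $x_\alpha\in A_\alpha$ by recursion, with $r(x_\alpha)>r(x_\beta)$ for all $\beta<\alpha$.
As $\cf(r_\alpha)=\mu^+>\tau$, there are $\mu^+$ options at every step.
For $\beta<\alpha$, badness gives $x_\beta\not\le x_\alpha$, and the choice of $r$ gives $x_\alpha\not\le x_\beta$.
The sets $A_\alpha$ are pairwise disjoint, so different choices yield different antichains.
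\end{proof}

Throughout Sections 2--4, $\sigma$ is an infinite regular cardinal and $\mu$ is a cardinal satisfying
$$\mu=\mu^{<\sigma}>\sigma.$$
The least such $\mu$ is $(\sigma^+)^{<\sigma}=\max\{\sigma^+,2^{<\sigma}\}$.

\begin{defn}
A poset is \emph{narrow} iff it is well-founded and has no $\mu$-bad sequence of length $\sigma$.

A set $\fa$ of regular cardinals is \emph{admissible} iff $|\fa|<\sigma$ and all its members are greater than $\mu$.
\end{defn}

Subsets of narrow posets are narrow. If $\fa$ is admissible, then $2^{|\fa|}\le\mu$ and $\prod\fa$ is $\mu^+$-directed.

Decompositions of posets without large antichains into few directed sets go back to Erd\H os and Tarski and to Milner and Prikry \cite{MiPr}. We need highly directed pieces.

\begin{lemma}\label{decomp}
Every narrow poset $P$ is the union of at most $\mu$ subsets, each of which is $\mu^+$-directed.
\end{lemma}
\begin{proof}
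For a large regular $\chi$, take $M\prec H(\chi)$ of size $\mu$, closed under sequences of length $<\sigma$, with $\langle P,\le\rangle\in M$ and $\mu+1\s M$.
Every member of $M$ of size $\le\mu$ is then a subset of $M$.
It suffices to show that each $y\in P$ lies in a $\mu^+$-directed subset of $P$ that belongs to $M$.
If $y\in M$, then $\{y\}$ will do, so suppose $y\notin M$.

For as long as possible, choose $x_\alpha\in P\cap M$ such that $x_\alpha\not\le y$ and the set $\up{x_\alpha}\bks\up{x_\beta\mid\beta<\alpha}$ has size $>\mu$.
These sets form a $\mu$-bad sequence, so the process halts at some $\gamma<\sigma$. Put
$$Z:=P\bks\up{x_\beta\mid\beta<\gamma},\qquad G:=\{x\in Z\mid|\up x\cap Z|>\mu\}.$$
Then $Z,G\in M$ and $y\in Z$. Since the process has halted, $x\le y$ for all $x\in G\cap M$.

We claim that $|Z\bks G|\le\mu$. Otherwise, we could choose $z_i\in Z\bks G$ for $i<\mu^+$ with $z_i\notin\up{z_j\mid j<i}$.
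By well-foundedness and $\mu^+\to(\mu^+,\omega)^2$, some $\mu^+$ of these points would form an antichain. Splitting it into $\sigma$ pieces of size $\mu^+$ would contradict narrowness.
It follows that $Z\bks G\s M$, and hence $y\in G$.

If $G$ were not $\mu^+$-directed, then by elementarity some $W\in[G]^{\le\mu}\cap M$ would have no upper bound in $G$. But $W\s G\cap M$, so $y$ is such a bound.
\end{proof}

The following is our substitute for Pouzet's structure theorem. It says that each of the pieces is Tukey reducible to a short product of regular cardinals.

\begin{thm}\label{structure}
Let $G$ be narrow and $\mu^+$-directed.

Then there are an admissible $\fa$ and a map $t:G\to\prod\fa$ such that, for every $g\in\prod\fa$, the set $\{y\in G\mid t(y)\le g\}$ has an upper bound in $G$.
\end{thm}
\begin{proof}
We argue by induction on $\theta:=|G|$. If $\theta\le\mu$, then $G$ has a greatest element and $\fa=\emptyset$ works. So let $\theta>\mu$.
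For a sequence $u$ of points of $G$, put $Z(u):=G\bks\overline{\im(u)}$.

For as long as possible, choose $u_\epsilon$ and $B_\epsilon$ such that:
\begin{itemize}
\item[(i)] $u_\epsilon\in\prod_{\zeta<\epsilon}B_\zeta$ and $B_\epsilon\s Z(u_\epsilon)$;
\item[(ii)] $B_\epsilon$ is $\mu^+$-directed, $|B_\epsilon|<\theta$, and $B_\epsilon$ has no upper bound in $G$.
\end{itemize}
No relation is required between the different $u_\epsilon$.

Suppose that this can be done for all $\epsilon<\sigma$. For each $\zeta<\sigma$, take $x_\zeta\in B_\zeta$ above all the points $u_\epsilon(\zeta)$ with $\zeta<\epsilon<\sigma$, and let $A_\zeta:=B_\zeta\cap\up{x_\zeta}$.
Since $A_\zeta$ is cofinal in $B_\zeta$, it has no upper bound in $G$, and so $|A_\zeta|>\mu$.
For $\zeta<\epsilon$, we have $\overline{A_\zeta}\s\up{u_\epsilon(\zeta)}$ and $A_\epsilon\s Z(u_\epsilon)$.
Thus $\langle A_\zeta\mid\zeta<\sigma\rangle$ is $\mu$-bad, which is impossible.

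So the process halts at some $\gamma<\sigma$. We claim:
\begin{itemize}
\item[$(\star)$] If $u\in\prod_{\zeta<\gamma}B_\zeta$, then every $A\in[Z(u)]^{<\theta}$ is bounded in $G$.
\end{itemize}
Indeed, by Lemma \ref{decomp}, $A$ is the union of at most $\mu$ sets that are $\mu^+$-directed. Each of them is bounded in $G$, or else it could serve as $B_\gamma$. As $G$ is $\mu^+$-directed, $A$ is bounded too.

For $\zeta<\gamma$, let $\fa_\zeta$ and $t_\zeta:B_\zeta\to\prod\fa_\zeta$ be given by the induction hypothesis.
Put $\rho:=\cf(\theta)$, and write $G$ as an increasing union $\bigcup_{j<\rho}E_j$ of sets of size $<\theta$.
Let $\fa$ be $\bigcup_{\zeta<\gamma}\fa_\zeta$, with $\rho$ added in case $\rho>\mu$. This set is admissible.

Given $y\in G$, use (ii) to pick $b_\zeta(y)\in B_\zeta$ with $b_\zeta(y)\not\le y$, for each $\zeta<\gamma$.
Then choose $t(y)\in\prod\fa$ so large that $t_\zeta(b_\zeta(y))\le t(y)\rest\fa_\zeta$ for all $\zeta<\gamma$ and, in case $\rho>\mu$, also $y\in E_{t(y)(\rho)}$.

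Fix $g\in\prod\fa$. For $\zeta<\gamma$, let $u(\zeta)\in B_\zeta$ be an upper bound of $\{b\in B_\zeta\mid t_\zeta(b)\le g\rest\fa_\zeta\}$.
If $t(y)\le g$, then $b_\zeta(y)\le u(\zeta)$ for all $\zeta$, and therefore $y\in Z(u)$.
If $\rho>\mu$, all such $y$ lie in $Z(u)\cap E_{g(\rho)}$, which is bounded by $(\star)$.
If $\rho\le\mu$, then $Z(u)=\bigcup_{j<\rho}(Z(u)\cap E_j)$ is itself bounded, by $(\star)$ and the directedness of $G$.
\end{proof}

\section{Divergent sequences}

We begin with known facts about products. Clause (b) below is the easy case of Shelah's directedness theorem. For the short proofs of (b) and (c), compare \cite[Lemma 1.2 and Corollary 1.3]{golshani}; see also \cite{gilton}.

\begin{lemma}\label{prod}
Let $\fa$ be admissible, and let $\theta$ be an infinite cardinal.
\begin{itemize}
\item[(a)] Every $T\s\prod\fa$ has a subset $F$ of size $\le\mu$ with $T\s\overline F$.
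\item[(b)] For every $F\s\prod\fa$ of size $\le\theta$, there is $h\in\prod\fa$ such that $\cf(\prod\{\nu\in\fa\mid f(\nu)>h(\nu)\})\le\theta$ for all $f\in F$.
\item[(c)] If $\theta>\mu$ is regular and $\theta\notin\pcf(\fa)$, then every sequence of length $\theta$ in $\prod\fa$ has a bounded subsequence of length $\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Otherwise, there are $g_i\in T$ for $i<\mu^+$ with $g_i\not\le g_j$ whenever $i<j$. Colour such a pair by some $\nu\in\fa$ with $g_i(\nu)>g_j(\nu)$.
As $2^{|\fa|}\le\mu$, the Erd\H os--Rado theorem (or Ramsey's theorem, for finite $\fa$) yields an infinite homogeneous set. This gives an infinite descending sequence of ordinals.

(b) For each $\fb\s\fa$ with $\cf(\prod\fb)>\theta$, pick $h_\fb\in\prod\fb$ such that $h_\fb\not\le f\rest\fb$ for all $f\in F$.
There are at most $\mu$ such sets, so some $h\in\prod\fa$ satisfies $h_\fb\le h\rest\fb$ for all of them.
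Let $f\in F$ and $\fb:=\{\nu\mid f(\nu)>h(\nu)\}$. If $\cf(\prod\fb)>\theta$, then $h_\fb\le f\rest\fb$, a contradiction.

(c) Apply (b) to the terms $f_\xi$ of the sequence. For $\theta$ many $\xi$, the set $\{\nu\mid f_\xi(\nu)>h(\nu)\}$ is one and the same $\fb$.
By \eqref{pcf}, $\cf(\prod\fb)<\theta$. So $\theta$ many of these $f_\xi$ have a common bound on $\fb$, and outside $\fb$ they are bounded by $h$.
\end{proof}

\begin{lemma}\label{traces}
Let $P$ be narrow, $\theta\ge\mu$, and $A\in[P]^{\le\theta}$.

Then there is $Y\in[P]^{\le\theta}$ such that, for every $y\in P$, some $W\in[Y]^{\le\mu}$ satisfies $A\cap\dn y\s\underline W$.
\end{lemma}
\begin{proof}
By Lemma \ref{decomp}, it is enough to find a set $Y$ that works for all $y$ in a given $\mu^+$-directed $G\s P$.
Let $\fa$ and $t$ be as in Theorem \ref{structure}. For $g\in\prod\fa$, let $E(g)$ be the downward closure in $P$ of $\{z\in G\mid t(z)\le g\}$, and fix an upper bound $p(g)\in G$ of $E(g)$.
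Note that $g\le g'$ implies $E(g)\s E(g')$.

For $x\in A$, put $T_x:=\{g\in\prod\fa\mid x\in E(g)\}$. By Lemma \ref{prod}(a), fix $F_x\in[T_x]^{\le\mu}$ with $T_x\s\overline{F_x}$.
Let $h$ be given by Lemma \ref{prod}(b) for $\bigcup_{x\in A}F_x$.

Put $\mathcal J:=\{\fb\s\fa\mid\cf(\prod\fb)\le\theta\}$, so that $|\mathcal J|\le\mu$.
For $\fb\in\mathcal J$, fix a family $C_\fb\s\prod\fa$ of size $\le\theta$ whose members agree with $h$ outside $\fb$, and whose restrictions to $\fb$ are cofinal in $\prod\fb$. Let
$$Y:=\{p(c)\mid\fb\in\mathcal J,\ c\in C_\fb\}.$$

Given $y\in G$, pick for each $\fb\in\mathcal J$ some $c_\fb\in C_\fb$ with $t(y)\rest\fb\le c_\fb\rest\fb$, and let $W:=\{p(c_\fb)\mid\fb\in\mathcal J\}$.
Suppose that $x\in A$ and $x\le y$. Then $t(y)\in T_x$, so there is $f\in F_x$ with $f\le t(y)$.
The set $\fb:=\{\nu\mid f(\nu)>h(\nu)\}$ belongs to $\mathcal J$, and $f\le c_\fb$.
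Hence $x\in E(f)\s E(c_\fb)$, and so $x\le p(c_\fb)$.
\end{proof}

\begin{defn}
Let $\theta$ be regular. A sequence $\langle x_\xi\mid\xi<\theta\rangle$ in a poset $P$ is \emph{divergent} iff $\{\xi<\theta\mid x_\xi\le y\}$ is bounded in $\theta$ for every $y\in P$.

Let $\spec(P)$ be the set of regular $\theta>\mu$ for which $P$ has a divergent sequence of length $\theta$.
\end{defn}

For directed $P$, this is the part of the Tukey spectrum of $P$ that lies above $\mu$.

\begin{thm}\label{spectrum}
Let $P$ be narrow, with $\cf(P)=\lambda>\mu$ singular.

Then $\spec(P)\cap\lambda$ is unbounded in $\lambda$.
\end{thm}
\begin{proof}
Fix a cardinal $\nu$ with $\mu\le\nu<\lambda$. Let $\theta\le\lambda$ be the least cardinal above $\nu$ of the form $\cf_P(A)$.
Replacing $A$ by a set of size $\theta$ whose downward closure contains it, we get $|A|=\cf_P(A)=\theta$.
By minimality, every subset of $A$ of size $<\theta$ has external cofinality $\le\nu$. Hence $\theta\le\nu\cdot\cf(\theta)$. So $\theta$ is regular, and $\theta<\lambda$.

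Let $Y\s\{y_i\mid i<\theta\}\s P$ be given by Lemma \ref{traces}. For $\xi<\theta$, pick $x_\xi\in A\bks\dn{y_i\mid i<\xi}$.
Given $y\in P$, take $W$ as in that lemma. Since $\theta>\mu$ is regular, $W\s\{y_i\mid i<\xi_0\}$ for some $\xi_0<\theta$.
Then $x_\xi\not\le y$ for all $\xi\ge\xi_0$. Thus $\theta\in\spec(P)$.
\end{proof}

\section{Existence of large antichains}

Given a poset $P$, fix for each $\theta\in\spec(P)$ a divergent sequence $\langle x^\theta_\xi\mid\xi<\theta\rangle$. For $y\in P$, define
$$f_y(\theta):=\sup\{\xi+1\mid x^\theta_\xi\le y\}<\theta.$$
Clearly $y\le z$ implies $f_y\le f_z$, and $y=x^\theta_\xi$ implies $f_y(\theta)>\xi$.

\begin{lemma}\label{supports}
Let $P$ be narrow, and let $\fs\in[\spec(P)]^{\le\mu}$.

Then there are $g\in\prod\fs$ and a family $\mathcal B$ of at most $\mu$ subsets of $\fs$ such that, writing $\fc(y):=\{\theta\in\fs\mid f_y(\theta)>g(\theta)\}$:
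\begin{itemize}
\item[(a)] each $\fc(y)$ is contained in a member of $\mathcal B$, and $\bigcup\mathcal B=\fs$;
\item[(b)] for $\fb\in\mathcal B$, the set $\{f_y\rest\fb\mid y\in P,\ \fc(y)=\fb\}$ is cofinal in $\prod\fb$;
\item[(c)] if $\tau\ge\aleph_0$ and $\mathcal B$ has $\tau$ members which are pairwise incomparable under inclusion, then $P$ has a $\mu$-bad sequence of length $\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{decomp}, write $P=\bigcup_{k<\mu}G_k$ with each $G_k$ being $\mu^+$-directed. Let
$$\fb_k:=\{\theta\in\fs\mid\sup\{f_z(\theta)\mid z\in G_k\}=\theta\},$$
and put $\mathcal B:=\{\fb_k\mid k<\mu\}$.
Each $\theta\in\fs$ is regular and above $\mu$, so there is $g(\theta)<\theta$ such that $f_z(\theta)\le g(\theta)$ whenever $z\in G_k$ and $\theta\notin\fb_k$.

(a) If $y\in G_k$, then $\fc(y)\s\fb_k$. Also, $\theta\in\fc(x^\theta_{g(\theta)})$ for all $\theta\in\fs$.

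(b) Let $h\in\prod\fb_k$. For $\theta\in\fb_k$, pick $z_\theta\in G_k$ such that $f_{z_\theta}(\theta)$ exceeds both $g(\theta)$ and $h(\theta)$.
These points have an upper bound $y\in G_k$. Then $\fc(y)=\fb_k$ and $h\le f_y\rest\fb_k$.

(c) Let $\fb$ range over the given members. They are nonempty, so by (b) each set $P_\fb:=\{y\mid\fc(y)=\fb\}$ has size $>\mu$.
Since $y\le z$ implies $\fc(y)\s\fc(z)$, the sets $P_\fb$ form a $\mu$-bad sequence in any order.
\end{proof}

The next lemma will show that the members of $\mathcal B$ are small. The idea is to use points that are low at one coordinate and high at all the later ones.

\begin{lemma}\label{dip}
Let $\fb\s\spec(P)$ be infinite, and suppose that $\{f_y\rest\fb\mid y\in P\}$ is cofinal in $\prod\fb$.

Then $P$ has a $\mu$-bad sequence of length $|\fb|$.
\end{lemma}
\begin{proof}
Passing to an initial segment, we may assume that $\fb$ has order type $|\fb|$. Then for each $\nu\in\fb$, the set $\fb^\nu:=\{\rho\in\fb\mid\rho>\nu\}$ is nonempty.

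For each $\nu\in\fb$, there is $s(\nu)<\nu$ such that
$$\{f_y\rest\fb^\nu\mid y\in P,\ f_y(\nu)\le s(\nu)\}\text{ is cofinal in }\textstyle\prod\fb^\nu.$$
Otherwise, for every $\xi<\nu$, take $h_\xi\in\prod\fb^\nu$ witnessing that $\xi$ cannot serve as $s(\nu)$.
The pointwise supremum $h$ of these $\nu$ functions belongs to $\prod\fb^\nu$, so $h\le f_y\rest\fb^\nu$ for some $y$. This contradicts the choice of $h_\xi$ for $\xi=f_y(\nu)$.

Now let
$$A_\nu:=\{y\in P\mid f_y(\nu)\le s(\nu),\text{ and }f_y(\rho)>s(\rho)\text{ for all }\rho\in\fb^\nu\}.$$
The functions $f_y\rest\fb^\nu$ with $y\in A_\nu$ are still cofinal in $\prod\fb^\nu$, and hence $|A_\nu|>\mu$.
If $\nu<\rho$ are in $\fb$ and $z\in\overline{A_\nu}$, then $f_z(\rho)>s(\rho)$, so $z\notin A_\rho$.
Thus $\langle A_\nu\mid\nu\in\fb\rangle$ is $\mu$-bad.
\end{proof}

\begin{thm}\label{short}
Let $P$ be well-founded, with $\cf(P)=\lambda>\cf(\lambda)=\kappa$ and $\mu<\lambda$.

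If $\aleph_0\le\tau\le\sigma$ and $\tau<\kappa$, then $P$ has a $\mu$-bad sequence of length $\tau$.
\end{thm}
\begin{proof}
Suppose not. Then $P$ is narrow, so $|\spec(P)|\ge\kappa$ by Theorem \ref{spectrum}.
Take $\fs\s\spec(P)$ of size $\tau^+$. As $\tau^+\le\mu$, Lemma \ref{supports} provides a family $\mathcal B$.
By Lemmas \ref{supports}(b) and \ref{dip}, all members of $\mathcal B$ have size $<\tau$.

For $\theta\in\fs$, choose $\fb_\theta\in\mathcal B$ with $\theta\in\fb_\theta$.
The free set theorem gives $\fs'\in[\fs]^{\tau^+}$ such that $\theta\notin\fb_{\theta'}$ for all distinct $\theta,\theta'\in\fs'$.
The sets $\fb_\theta$ with $\theta\in\fs'$ are pairwise incomparable, and Lemma \ref{supports}(c) yields a contradiction.
\end{proof}

\begin{cor}
Theorem \ref{A}(b) holds.
\end{cor}
\begin{proof}
Let $\sigma:=\tau$ if $\tau$ is regular, and $\sigma:=\tau^+$ otherwise. Then $\mu:=\max\{\sigma^+,2^{<\sigma}\}$ is below $\lambda$.
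Apply Lemma \ref{wf}, Theorem \ref{short} and Lemma \ref{count}.
\end{proof}

We turn to antichains of size $\kappa$.

\begin{lemma}\label{nondiscrete}
Let $P,\fs,g$ and $\mathcal B$ be as in Lemma \ref{supports}, and let $\langle\theta_\alpha\mid\alpha<\sigma\rangle$ be an increasing sequence in $\fs$.

Then $\theta_\alpha\in\pcf(\fb\cap\{\theta_\beta\mid\beta<\alpha\})$ for some $\alpha<\sigma$ and $\fb\in\mathcal B$.
\end{lemma}
\begin{proof}
Suppose not. Fix $\alpha<\sigma$, and put $\fa_\alpha:=\{\theta_\beta\mid\beta<\alpha\}$, an admissible set.
Since $|\mathcal B|\le\mu<\theta_\alpha$, there is $\fb\in\mathcal B$ such that $\fc(x^{\theta_\alpha}_\xi)\s\fb$ for $\theta_\alpha$ many $\xi$.
The corresponding functions $f_y$ are bounded by $g$ on $\fa_\alpha\bks\fb$. By Lemma \ref{prod}(c), $\theta_\alpha$ many of them have a common bound on $\fa_\alpha\cap\fb$.
So there are an unbounded $S_\alpha\s\theta_\alpha$ and $h_\alpha\in\prod\fa_\alpha$ such that $f_y\rest\fa_\alpha\le h_\alpha$ whenever $y=x^{\theta_\alpha}_\xi$ with $\xi\in S_\alpha$.

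For $\beta<\sigma$, let $\eta_\beta:=\sup\{h_\alpha(\theta_\beta)\mid\beta<\alpha<\sigma\}<\theta_\beta$, and put
$$A_\beta:=\{x^{\theta_\beta}_\xi\mid\xi\in S_\beta,\ \xi\ge\eta_\beta\}.$$
By divergence, $|A_\beta|=\theta_\beta>\mu$.
If $\beta<\alpha$, $y\in A_\beta$ and $z\in A_\alpha$, then $f_y(\theta_\beta)>\eta_\beta\ge f_z(\theta_\beta)$, so $y\not\le z$.
Thus $\langle A_\beta\mid\beta<\sigma\rangle$ is $\mu$-bad, contrary to narrowness.
\end{proof}

\begin{thm}\label{config}
Let $\lambda>\cf(\lambda)=\kappa$ and $\kappa<\mu=\mu^{<\kappa}<\lambda$. Suppose that $P$ is well-founded, $|P|=\cf(P)=\lambda$, and $P$ has no $\mu$-bad sequence of length $\kappa$.

Then there is a set $\fs$ of regular cardinals above $\mu$, cofinal in $\lambda$ and of order type $\kappa$, such that:
\begin{itemize}
\item[(a)] $\fs$ contains no discrete sequence of length $\kappa$;
\item[(b)] some $\fa\in[\fs]^{<\kappa}$ has subsets $\langle\fc_\alpha\mid\alpha<\kappa\rangle$ such that the cardinals $\cf(\prod\fc_\alpha)$ are strictly increasing with supremum $\lambda$, and no $\kappa$ of the sets $\fc_\alpha$ are pairwise incomparable under inclusion.
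\end{itemize}
\end{thm}
\begin{proof}
Take $\sigma:=\kappa$, so that $P$ is narrow. By Theorem \ref{spectrum}, choose $\fs\s\spec(P)\cap\lambda$ cofinal in $\lambda$ and of order type $\kappa$. Let $\mathcal B$ be given by Lemma \ref{supports}.
Clause (a) is immediate from Lemma \ref{nondiscrete}.

For (b), Lemma \ref{supports}(b) shows that $\cf(\prod\fb)\le|P|=\lambda$ for all $\fb\in\mathcal B$. As $\lambda$ is singular, \eqref{pcf} makes the inequality strict.
So for each $\fa\in[\fs]^{<\kappa}$, the set
$$R(\fa):=\{\cf(\textstyle\prod(\fb\cap\fa))\mid\fb\in\mathcal B\}$$
is a subset of $\lambda$.
If every $R(\fa)$ were bounded in $\lambda$, we could choose an increasing sequence $\langle\theta_\alpha\mid\alpha<\kappa\rangle$ in $\fs$ with $\theta_\alpha>\sup R(\{\theta_\beta\mid\beta<\alpha\})$. This would contradict Lemma \ref{nondiscrete}.

So fix $\fa$ with $R(\fa)$ unbounded. Choose $\fb_\alpha\in\mathcal B$ for $\alpha<\kappa$ such that, for $\fc_\alpha:=\fb_\alpha\cap\fa$, the cardinals $\cf(\prod\fc_\alpha)$ increase strictly to $\lambda$.
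If $\kappa$ of the $\fc_\alpha$ were pairwise incomparable, so would be the corresponding $\fb_\alpha$, and Lemma \ref{supports}(c) would give a $\mu$-bad sequence of length $\kappa$.
\end{proof}

It remains to see when this configuration is impossible. Recall that Shelah's \emph{pcf conjecture} states that $|\pcf(\fa)|=|\fa|$ whenever $|\fa|<\min\fa$.

\begin{obs}\label{sources}
Let $\lambda>\cf(\lambda)=\kappa$. Each of the following implies $\D(\lambda)$:
\begin{itemize}
\item[(a)] $\cov(\lambda,\nu,\kappa,2)=\lambda$ for some $\nu<\lambda$;
\item[(b)] the pcf conjecture;
\item[(c)] $\kappa$ is strongly inaccessible.
\end{itemize}
\end{obs}
\begin{proof}
In cases (b) and (c), put $\nu:=\kappa$.
It suffices to show that $\pcf(\fa)\cap\lambda$ is bounded in $\lambda$ for every nonempty set $\fa$ of fewer than $\kappa$ regular cardinals in $(\nu,\lambda)$. A discrete sequence can then be chosen by recursion inside any cofinal set of regular cardinals.

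In case (a), let $\mathcal D$ witness the hypothesis. The functions $\theta\mapsto\sup(A\cap\theta)$, for $A\in\mathcal D$, are cofinal in $\prod\fa$.
So $\max\pcf(\fa)\le\lambda$, and the inequality is strict because $\lambda$ is singular.
In cases (b) and (c), we have $|\pcf(\fa)|<\kappa$; for (c), use \eqref{pcf}.
\end{proof}

The following is a standard application of Martin's Axiom, in the spirit of the work of Kunen and Baumgartner on antichains in $\mathcal P(\omega)$; see \cite{baum}. We include the proof.

\begin{lemma}\label{ma}
Assume $\MA$. Let $\langle c_\alpha\mid\alpha<\omega_1\rangle$ be subsets of $\omega$ such that $c_\beta\not\s c_\alpha$ whenever $\alpha<\beta$.

Then uncountably many of the $c_\alpha$ are pairwise incomparable.
\end{lemma}
\begin{proof}
Let $\mathbb Q$ consist of the finite $p\s\omega_1$ for which the sets $c_\alpha$, $\alpha\in p$, are pairwise incomparable, ordered by reverse inclusion.
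Under $\MA$, every uncountable subset of a ccc poset has an uncountable subset of pairwise compatible conditions. Applying this to the singletons, we see that it suffices to prove that $\mathbb Q$ is ccc.

Let $p_i\in\mathbb Q$ for $i<\omega_1$. Using the $\Delta$-system lemma and discarding the root, we may assume that all $p_i$ have the same size $n>0$, and that $\max p_i<\min p_j$ for $i<j$.
Let $c_i^0,\dots,c_i^{n-1}$ list the sets indexed by $p_i$.
Thinning out again, we may assume that for some $m<\omega$ the traces $c_i^k\cap m$, $k<n$, do not depend on $i$ and are pairwise incomparable.
Then $c_i^k$ and $c_j^l$ are incomparable whenever $k\ne l$.

As there are only countably many finite traces, there is $i_0$ such that, for every $m'<\omega$, uncountably many $j$ satisfy $c_j^k\cap m'=c_{i_0}^k\cap m'$ for all $k<n$.
Let $i:=i_0+1$, and choose $m'$ with $c_i^k\cap m'\not\s c_{i_0}^k$ for all $k<n$. Take $j>i$ as above for this $m'$.
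Then $c_i^k\not\s c_j^k$ for all $k$, and $c_j^k\not\s c_i^k$ because $j>i$. So $p_i\cup p_j\in\mathbb Q$.
\end{proof}

\begin{cor}\label{long}
Let $\lambda>\cf(\lambda)=\kappa$ and $\kappa<\mu=\mu^{<\kappa}<\lambda$. Suppose that $\D(\lambda)$ holds, or that $\kappa=\aleph_1$ and $\MA$ holds.

Then every well-founded $P$ with $|P|=\cf(P)=\lambda$ has a $\mu$-bad sequence of length $\kappa$. In particular, every poset of cofinality $\lambda$ has an antichain of size $\kappa$.
\end{cor}
\begin{proof}
$\D(\lambda)$ contradicts Theorem \ref{config}(a).
If $\kappa=\aleph_1$, then the sets $\fc_\alpha$ of Theorem \ref{config}(b) are subsets of a countable set. They satisfy $\fc_\beta\not\s\fc_\alpha$ for $\alpha<\beta$, since $\cf(\prod\fc_\beta)>\cf(\prod\fc_\alpha)$. Under $\MA$, this contradicts Lemma \ref{ma}.
The last assertion follows from Lemmas \ref{wf} and \ref{count}.
\end{proof}

\section{Counting antichains}

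We first split the poset into two large parts. Both halves of the argument are adapted from \cite[Lemma 2.5 and Theorem 3.4]{rinot2}.

\begin{lemma}\label{split}
Let $|P|=\cf(P)=\lambda>\delta>\cf(\lambda)=\kappa$, where $\delta$ is a cardinal. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $\cf_P(\up x)=\cf_P(P\bks\up x)=\lambda$ for some $x\in P$;
\item[(b)] $P$ has a $\delta$-bad sequence of length $\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix infinite cardinals $\langle\lambda_i\mid i<\kappa\rangle$ increasing to $\lambda$, and let $R:=\{x\in P\mid\cf_P(P\bks\up x)<\lambda\}$.
Write $R=\bigcup_{i<\kappa}R_i$, where $|R_i|\le\lambda_i$ and $\cf_P(P\bks\up x)\le\lambda_i$ for all $x\in R_i$.
The set $\bigcup_{x\in R_i}(P\bks\up x)$ has external cofinality $\le\lambda_i$, so it omits some point, and that point is an upper bound of $R_i$.
Hence $\cf_P(R)\le\kappa$, and $Q:=P\bks R$ satisfies $\cf_P(Q)=\lambda$.

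Suppose that (a) fails, so that $\cf_P(\up x)<\lambda$ for all $x\in Q$.
We choose by recursion on $\alpha<\kappa$ sets $A_\alpha\s Q\bks\bigcup_{\beta<\alpha}\overline{A_\beta}$ with $|A_\alpha|=\delta^+$ and $\cf_P(\overline{A_\alpha})<\lambda$.
At step $\alpha$, the set $Q\bks\bigcup_{\beta<\alpha}\overline{A_\beta}$ has external cofinality $\lambda$, hence size $\lambda$.
As $\delta^+>\kappa$, there is $i<\kappa$ such that $\delta^+$ of its points $x$ satisfy $\cf_P(\up x)\le\lambda_i$. Let $A_\alpha$ consist of $\delta^+$ such points.
The resulting sequence is $\delta$-bad.
\end{proof}

\begin{cor}\label{final}
Theorem \ref{B} holds.
\end{cor}
\begin{proof}
By Lemma \ref{wf}, it is enough to consider a well-founded $P$ with $|P|=\cf(P)=\lambda$.
By Corollary \ref{long} with $\mu:=\max\{\kappa^+,2^{<\kappa}\}$, every poset of cofinality $\lambda$ has an antichain of size $\kappa$.
If $2^\kappa\ge\lambda$, then one such antichain already has $2^\kappa=\lambda^\kappa$ subsets of size $\kappa$. So suppose that $2^\kappa<\lambda$.

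Let $\delta\le\lambda$ be the least cardinal with $\delta^\kappa\ge\lambda$, and put $\rho:=\cf(\delta)$.
Then $\delta>2^\kappa$, and $\nu^\kappa<\delta$ for all $\nu<\delta$. Also $\delta^\kappa=\lambda^\kappa>\delta$.
By the usual rules of exponentiation \cite[Theorem 5.20]{jech}, it follows that
$$\rho\le\kappa,\qquad\delta^\rho=\lambda^\kappa,\qquad\delta^{<\rho}=\delta.$$

\emph{Case 1: $\delta=\lambda$.} Then $\lambda^{<\kappa}=\lambda$, and Theorem \ref{rin} applies with $\nu=\kappa$.

\emph{Case 2: $\delta<\lambda$, and $P$ has a $\delta$-bad sequence of length $\kappa$.}
Lemma \ref{count} gives at least $(\delta^+)^\kappa\ge\lambda^\kappa$ antichains of size $\kappa$.

\emph{Case 3: $\delta<\lambda$, and $P$ has no such sequence.}
Then $\rho<\kappa$, for otherwise Corollary \ref{long} would apply with $\mu=\delta$.
Let $x$ be as in Lemma \ref{split}(a). The poset $\up x$ has cofinality $\lambda$.
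By Theorem \ref{short} with $\tau=\sigma=\rho$ and $\mu=\delta$, it has a $\delta$-bad sequence of length $\rho$.
We may assume that the union $A$ of this sequence has size $\delta^+$.
By Lemma \ref{count}, $A$ contains at least $(\delta^+)^\rho\ge\lambda^\kappa$ antichains of size $\rho$.

Let $Q:=P\bks(\up x\cup\underline A)$. Since $|A|<\lambda$, we have $\cf_P(Q)=\lambda$, and so $\cf(Q)=\lambda$.
Fix an antichain $K\s Q$ of size $\kappa$.
As $A\s\up x$, every point of $Q$ is incomparable with every point of $A$.
Thus the sets $K\cup T$, where $T$ ranges over the antichains of size $\rho$ in $A$, are distinct antichains of size $\kappa$.
\end{proof}

\begin{cor}
Theorem \ref{A}(a) holds.
\end{cor}
\begin{proof}
Here $2^{<\kappa}=\kappa<\lambda$, so Observation \ref{sources}(c) and Corollary \ref{final} apply.
\end{proof}

\end{document}
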